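\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{exa}[thm]{Example}}
\newenvironment{rem}{\medskip\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hbox{}\hfill $\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Linear dependencies among the energy levels of translation invariant spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear dependencies among the eigenvalues of a generic translation invariant Hamiltonian on a ring of $N\geq 9$ qubits. In particular, almost every such Hamiltonian with nearest neighbour interactions has non-degenerate gaps, and its first resonance has order about $2^N/N$. The proof rests on a double transitivity theorem for the Galois group of the characteristic polynomial.
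\end{abstract}

\section{Introduction}

Let $E_1,\ldots,E_d$ be the eigenvalues of a Hermitian operator, listed with multiplicity. The operator has \emph{no resonances of order $r$} if
$$E_{i_1}+\cdots+E_{i_r}=E_{j_1}+\cdots+E_{j_r}$$
holds only when the $j$'s are a rearrangement of the $i$'s. For $r=1$ this says that the spectrum is simple. For $r=2$ it is the condition of non-degenerate gaps, which goes back to von Neumann \cite{neumann} and is the standard hypothesis of equilibration theorems (cf., e.g., \cite{reimann}, \cite{lpsw}). Higher orders are assumed in the theory of deep thermalization \cite{mark}. It is therefore natural to ask whether typical local Hamiltonians satisfy these conditions.\par
If every coupling may be varied separately, then almost every local Hamiltonian has non-degenerate gaps, by a theorem of Huang \cite{huang}. Translation invariant systems are harder, because the number of parameters stays bounded while the dimension grows exponentially. Yet several results need translation invariance and non-degenerate gaps together, for instance those of Huang and Harrow \cite{hh} and the thermalization theorem of Pilatowsky-Cameo and Choi \cite{pc}. The gap condition is expected to be generic in this setting too (see \cite{hh}). The best proved result that we know of is due to Keating, Linden and Wells \cite{klw}: a generic translation invariant nearest neighbour Hamiltonian on a ring of $N$ qubits has simple spectrum when $N$ is an odd prime. To our knowledge the case $r=2$ has not been proved for any infinite set of lengths $N$.\par
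Here we solve the problem for qubit rings of every length $N\geq 9$, and for all orders $r$. We show that, for almost every translation invariant nearest neighbour Hamiltonian, each integral relation among the eigenvalues is a relation among the traces of the $N$ momentum sectors. It follows that there are no resonances of order $r$ exactly when $r$ is less than the number $m_N\sim 2^N/N$ of aperiodic binary necklaces of length $N$. Resonances of order less than $m_N$ are also absent from almost every member of any larger translation invariant family.\par
The starting point is the method used by Fieker and de Graaf \cite{fdg} to find algebraic hulls of matrices. The relations among the eigenvalues form a submodule of the permutation module of the Galois group, so a doubly transitive group leaves room for nothing but the trace (see also \cite{girstmair}). As in \cite{fdg}, the splitting field is never constructed, and we work with approximate roots in a complete local ring. Our approximations are perturbation series around the free fermion chain of \cite{lsm}, which is also the source of the examples in \cite{klw}. The idea that singularities of such series connect different levels is familiar from Bender and Wu \cite{bw}. The main difficulty is that for composite $N$ the free spectrum can be highly degenerate. We get around this by showing that perturbation theory nevertheless stays diagonal up to second order.\par
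Section \ref{sec:prelim} fixes the notation, states the transitivity theorem and recalls the free chain. In Section \ref{sec:module} we derive the linear dependencies from that theorem. Its proof takes up the next four sections. Section \ref{sec:second} computes the eigenvalues to second order, and Section \ref{sec:factors} shows how poles of the second order terms restrict the factors of the characteristic polynomial. This is applied to a small set of states in Section \ref{sec:few} and to all the others in Section \ref{sec:many}. Section \ref{sec:exa} contains examples, including the exact answer for nearest neighbour chains.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N\geq 9$ and $V=(\C^2)^{\otimes N}$, with the factors indexed by $\Z/N\Z$. We write $\sigma_j^\pm$ for the raising and lowering operators at site $j$, and $n_j=\sigma_j^+\sigma_j^-$. Let $\tau$ be the shift taking site $j$ to site $j-1$. Angles are taken modulo $2\pi$. For a multiple $\kappa$ of $2\pi/N$ let $V_\kappa$ be the eigenspace of $\tau$ for the eigenvalue $e^{i\kappa}$, and put $d_\kappa=\dim V_\kappa$. An orbit of spin configurations of length $\ell$ contributes one dimension to $V_\kappa$ if $\ell\kappa=0$, and none otherwise. Hence $\min_\kappa d_\kappa=d_{\pm2\pi/N}=m_N$, the number of orbits of length $N$.\par
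Set $U=\sum_j n_jn_{j+1}$, $X=\sum_j(\sigma_j^++\sigma_j^-)$ and
$$H_0=\sum_j\Big(\tfrac{J-iD}{2}\,\sigma_j^+\sigma_{j+1}^-+\tfrac{J+iD}{2}\,\sigma_j^-\sigma_{j+1}^+
+\tfrac{\gamma}{2}(\sigma_j^+\sigma_{j+1}^++\sigma_j^-\sigma_{j+1}^-)+\mu(n_j-\tfrac12)\Big).$$
Let $\HH$ be any real vector space of Hermitian operators that commute with $\tau$, containing $U$, $X$, and $H_0$ for all real $\mu,J,\gamma,D$. The main example is the space of all translation invariant nearest neighbour Hamiltonians.\par
Let $R$ be the ring of complex polynomial functions on $\HH$, and $K$ its field of fractions. Let $f_\kappa\in R[\lambda]$ be the characteristic polynomial on $V_\kappa$ of the generic element of $\HH$. We write $\Omega_\kappa$ for its set of roots, and $G$ for the Galois group of $\prod_\kappa f_\kappa$ over $K$.

\begin{thm}\label{thm:main}
The polynomial $\prod_\kappa f_\kappa$ is square free. The group $G$ is $2$-transitive on each $\Omega_\kappa$, and transitive on $\Omega_\kappa\times\Omega_{\kappa'}$ whenever $\kappa\neq\kappa'$.
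\end{thm}

Next we recall the diagonalization of $H_0$ (\cite{lsm}). A \emph{mode} is a multiple $k$ of $\pi/N$. Its \emph{type} is \emph{periodic} if $e^{iNk}=1$ and \emph{antiperiodic} if $e^{iNk}=-1$. Put
$$a_j=\sigma_j^-\prod_{1\leq l<j}(1-2n_l),\qquad b_k^\dagger=N^{-1/2}\sum_{j=1}^Ne^{ikj}a_j^\dagger,\qquad \xi_k=\mu+J\cos k.$$
The $b_k$ of one type satisfy the canonical anticommutation relations. On the subspace where $\sum_j n_j$ is odd, respectively even, we have
$$H_0=\sum_k(\xi_k+D\sin k)(b_k^\dagger b_k-\tfrac12)+\sum_{0<k<\pi}i\gamma\sin k\,(b_k^\dagger b_{-k}^\dagger-b_{-k}b_k),$$
where $k$ runs over the periodic, respectively antiperiodic, modes. So each \emph{pair} $\{\pm k\}$, $k\neq 0,\pi$, can be treated separately. Its two vectors with one particle have eigenvalues $\pm D\sin k$. On the span of its other two vectors the eigenvalues are $\pm\omega_k$, where
$$\omega_k^2=(\xi_k+i\gamma\sin k)(\xi_k-i\gamma\sin k),\qquad \omega_{-k}=\omega_k.$$
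For $k=0,\pi$ we put $\omega_k=\xi_k$.\par
A \emph{state} $S$ is either a set of periodic modes of odd size or a set of antiperiodic modes of even size. The states label an eigenbasis of $H_0$. The eigenvector of $S$ lies in $V_\kappa$, where $\kappa=\sum_{k\in S}k$ is the \emph{momentum} of $S$, and its eigenvalue is
\begin{equation}\label{eq:energy}
E_S=\sum_{0\leq k\leq\pi}\nu_k(S)\,\omega_k+A(S)D,\qquad A(S)=\sum_{k\in S}\sin k.
\end{equation}
Here $\nu_k(S)=0$ if $k$ is not of the type of $S$. Otherwise $\nu_k(S)=|S\cap\{\pm k\}|-1$ for a pair, and $\nu_k(S)=|S\cap\{k\}|-\frac12$ for $k=0,\pi$. We call the vector $\nu(S)$ the \emph{pattern} of $S$, and write $\nu_{-k}=\nu_k$. It determines the type and the size of $S$, since $\nu_0(S)=\pm\frac12$ exactly for the periodic states. A \emph{single} of $S$ is a mode $k\in S$ with $-k\notin S$. A pair of the type of $S$ that contains no single is \emph{empty} or \emph{full}. The \emph{core} of $S$ is what remains after removing the full pairs.\par
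We regard $\mu,J,\gamma,D$ as indeterminates, and let $L$ be the field generated over $\C(\mu,J,\gamma)$ by the $\omega_k$ of both types. The linear forms $\xi_k\pm i\gamma\sin k$, $0<k<\pi$, are pairwise non-proportional. Hence the signs of these $\omega_k$ can be changed independently by automorphisms of $L$, and the $\omega_k$ with $0\leq k\leq\pi$ are linearly independent over $\C$. The projections $\Pi_S$ belonging to our eigenbasis have entries in $L$. Changing the sign of $\omega_k$ permutes them, by exchanging ``empty'' and ``full'' at the pair $\{\pm k\}$.\par
By a \emph{real point} we mean real values of $\mu,J,\gamma$ together with positive values of the $\omega_k$, $0<k<\pi$. Identities in $L$ can be checked at real points. There the eigenbasis is orthogonal. It is the occupation basis of fermion operators $\eta_k$, where $\eta_k$ is a linear combination of $b_k$ and $b_{-k}^\dagger$. If moreover $\gamma=0$ and $\mu>|J|$, then $\eta_k=b_k$ and the eigenvectors are Slater determinants of plane waves.

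\section{The module of relations}\label{sec:module}

In this section we assume Theorem \ref{thm:main}. Let $\alpha_1,\ldots,\alpha_{2^N}$ be the roots of $\prod_\kappa f_\kappa$, and set
$$\Lambda=\{\underline e\in\C^{2^N}\mid \textstyle\sum_ie_i\alpha_i=0\}.$$
Let $t_\kappa\in R$ be the linear function $H\mapsto\Tr(H|V_\kappa)$.

\begin{thm}\label{thm:rel}
A vector $\underline e$ lies in $\Lambda$ if and only if it has a constant value $e_\kappa$ on each $\Omega_\kappa$, and $\sum_\kappa e_\kappa t_\kappa=0$.
\end{thm}

\begin{pf}
As in \cite{fdg}, $\Lambda$ is a $G$-submodule of the permutation module $\bigoplus_\kappa\C^{\Omega_\kappa}$. Write $\C^{\Omega_\kappa}$ as the sum of the constants and the module $W_\kappa$ of vectors with sum zero. The inner product of two permutation characters counts orbits on pairs. So by Theorem \ref{thm:main} the $W_\kappa$ are irreducible, non-trivial and pairwise non-isomorphic. Therefore $\Lambda$ is the sum of a space of invariant vectors and some of the $W_\kappa$. No $W_\kappa$ occurs, since otherwise two roots would be equal. For an invariant vector we have $\sum_ie_i\alpha_i=\sum_\kappa e_\kappa t_\kappa$.
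\end{pf}

\begin{cor}\label{cor:res}
For Lebesgue almost every $H\in\HH$, the integral relations among the eigenvalues of $H$, listed by momentum, are exactly the elements of $\Lambda\cap\Z^{2^N}$. Such an $H$ has no resonances of any order $r<m_N$. In particular its gaps are non-degenerate.
\end{cor}

\begin{pf}
Elements of $\Lambda$ are relations for every $H$. Let $\underline e\in\Z^{2^N}\setminus\Lambda$, and form the product of the sums $\sum_ie_{\rho(i)}\alpha_i$ over all permutations $\rho$ that preserve each $\Omega_\kappa$. By symmetry the product lies in $R$, and by Theorem \ref{thm:rel} it is non-zero. So it vanishes only on a null set, and outside this set $\underline e$ is not a relation. There are countably many $\underline e$.\par
A resonance of order $r$ gives a non-zero integral relation with coefficient sum zero, whose positive coefficients add up to at most $r$. It is positive on the whole of some $\Omega_\kappa$, so $r\geq m_N$.
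\end{pf}

\section{Eigenvalues to second order}\label{sec:second}

We will often use the identity
\begin{equation}\label{eq:sin}
\sin p_1+\sin p_2+\sin p_3-\sin(p_1+p_2+p_3)=4\sin\tfrac{p_1+p_2}{2}\sin\tfrac{p_1+p_3}{2}\sin\tfrac{p_2+p_3}{2}.
\end{equation}
It shows that four angles with sum zero have a non-zero sum of sines, unless two of the first three are opposite.\par
A \emph{class} $C$ consists of all states with a given momentum and a given eigenvalue $E_C\in L[D]$. A state is \emph{isolated} if it is alone in its class.

\begin{lem}\label{lem:dist}
Two different states of one class differ in at least eight modes. A state is isolated if it has at most three singles, or if its core consists of four singles with sum zero.
\end{lem}

\begin{pf}
The two states have the same pattern. So one arises from the other by replacing $k$ with $-k$ for all $k$ in a non-empty set $I$ of singles. Comparing $A$ and the momenta gives $\sum_I\sin k=0$ and $\sum_Ik\in\{0,\pi\}$. Clearly $|I|\neq1$. No two elements of $I$ are opposite, and none is zero. So \eqref{eq:sin} rules out $|I|=3$ and, with $p_3=0$, also $|I|=2$. It also rules out $|I|=4$ when $\sum_Ik=0$.
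\end{pf}

For $v\in\{U,X\}$ let $v_{TS}$ be the matrix entries in the eigenbasis. For a state $S$ in the class $C$ put
$$w_v(S,T)=v_{ST}v_{TS}=\Tr(\Pi_Sv\Pi_Tv)\in L,\qquad E_v''(S)=\sum_{T\notin C}\frac{w_v(S,T)}{E_S-E_T},$$
where $T$ runs over the states with the momentum of $S$. At real points $w_v(S,T)\geq0$.

\begin{lem}\label{lem:second}
Let $C$ be a class of momentum $\kappa$. Suppose that $v=U$, or that $v=X$ and $|C|=1$. Let $f_C\in L(D)[[g]][\lambda]$ be the monic factor of $\det(\lambda-H_0-gv\,|\,V_\kappa)$ that is congruent to $(\lambda-E_C)^{|C|}$ modulo $g$. Then there is an $E'\in L$ with
$$f_C(E_C+gE'+g^2x)=g^{2|C|}\Big(\prod_{S\in C}(x-E_v''(S))+O(g)\Big).$$
\end{lem}

\begin{pf}
Over $L(D)[[g]]$ we can conjugate $H_0+gv$ into block diagonal form, with one block for each class. By the usual formulas of degenerate perturbation theory (cf. \cite{bdl}) the block of $C$ is $E_C+gB_1+g^2B_2+O(g^3)$, where
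$$(B_1)_{S'S}=v_{S'S},\qquad (B_2)_{S'S}=\sum_{T\notin C}\frac{v_{S'T}v_{TS}}{E_C-E_T}.$$
It suffices to show that $B_1$ is scalar and $B_2$ is diagonal. This is clear if $|C|=1$. So let $v=U$, and work at a generic real point with generic real $D$.\par
The operator $U$ is a linear combination of monomials of even degree at most $4$ in the $\eta_k,\eta_k^\dagger$. Hence $B_1$ is diagonal by Lemma \ref{lem:dist}. By Wick's theorem $U_{SS}$ is determined by the expectations of the products of two of $a_j,a_j^\dagger,a_{j+1},a_{j+1}^\dagger$. Reversing singles can change only those involving $a_j^\dagger a_{j+1}$ or its adjoint, and it changes them by a constant multiple of the change in $A$. So $U_{SS}$ is constant on $C$.\par
Each monomial is an eigenvector of $[H_0,\cdot\,]$. Let $U_1$ be the sum of the terms of $U$ whose eigenvalue is non-zero, and let $Y$ be the same sum with each term divided by its eigenvalue. Then $(B_2)_{S'S}=\frac12[Y,U_1]_{S'S}$. In a Clifford algebra the commutator of two even elements of degree at most $4$ has degree at most $6$. So $[Y,U_1]$ changes at most six occupation numbers, and $B_2$ is diagonal by Lemma \ref{lem:dist}.
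\end{pf}

We also need to know that certain couplings do not vanish. The determinant in the next proof is the familiar one for the XX chain (cf. \cite{cikt}).

\begin{lem}\label{lem:wX}
Let $S$ be periodic with a core of size at most $3$, and let $S'$ be antiperiodic with a core of size at most $4$. If they have the same momentum, then $w_X(S,S')\neq0$.
\end{lem}

\begin{pf}
Filling all empty pairs of either state gives a state of size at least $N-5\geq4$. So after changing signs of the $\omega_k$ we may assume $|S|=3$ and $|S'|=4$. Take a real point with $\gamma=0$ and $\mu>|J|$. Then $X_{S'S}=N(a_1^\dagger)_{S'S}$, which is $N$ times a determinant of inner products of one particle vectors. Put $z=e^{ik}$ and $z'=e^{ik'}$ for $k\in S$, $k'\in S'$. The inner product of these two plane waves is $-2z/(N(z-z'))$, and that of $k'$ with site $1$ is $N^{-1/2}/z'$. Up to non-zero factors we get the Cauchy determinant $\det(1/(z-z'))$, where $z$ also takes the value $0$. This is non-zero.
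\end{pf}

Let $p$ be a mode of the type of $S$. A \emph{move} with \emph{transfer} $p$ either adds $p\notin S$, and then has sign $+$, or removes $-p\in S$, and then has sign $-$. It adds $p$ to the momentum and $\pm\omega_p+D\sin p$ to the expression \eqref{eq:energy}. Such a move exists unless $p$ is a single of $S$. If $-p$ is a single, then both signs are available, and making both moves reverses this single.

\begin{lem}\label{lem:wU}
Let $T$ arise from $S$ by four moves whose transfers $p_i$ have sum zero. Suppose that the four sets $\{\pm p_i\}$ are different and at least three of them are pairs, or that two of the moves reverse a single and the other two lie in two further pairs. Then $w_U(S,T)\neq0$.
\end{lem}

\begin{pf}
If a pair contains exactly one of the moves, then changing the sign of its $\omega_k$ changes the sign of that move. So we may assume that two modes $k_1,k_2$ are removed and two modes $k_3,k_4$ are added. At a real point with $\gamma=0$ and $\mu>|J|$ we then have
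$|U_{TS}|=|e^{ik_1}-e^{ik_2}|\,|e^{ik_3}-e^{ik_4}|/N\neq0$.
\end{pf}

\section{Factors over the field of one root}\label{sec:factors}

From now on we fix a momentum $\kappa_0$ and put $S_0=\{\kappa_0\}$. This is an isolated periodic state, so $E_{S_0}$ is a simple eigenvalue of $H_0$ on $V_{\kappa_0}$.\par
The ring obtained from $R[\lambda]/(f_{\kappa_0})$ by inverting $f_{\kappa_0}'$ is \'etale over $R$, so it is a finite product of normal domains. Evaluation at $H_0$, with $\lambda\mapsto E_{S_0}$, maps this ring to $L(D)$. The map factors through one of the domains, which we call $R_0$. The field of fractions of $R_0$ is $K(\alpha)$, for a simple root $\alpha$ of $f_{\kappa_0}$.\par
By a \emph{factor} of $f_\kappa$ we mean a monic divisor $Q$ in $K(\alpha)[\lambda]$. Since $R_0$ is normal, $Q\in R_0[\lambda]$. Its image in $L(D)[\lambda]$ is a product of powers of the $\lambda-E_C$, for classes $C$ of momentum $\kappa$. We say that $C$ \emph{occurs} in $Q$ if its exponent is positive. An isolated state occurs in exactly one irreducible factor, and that factor has multiplicity one.\par
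Let $F$ be a difference of two eigenvalues \eqref{eq:energy} in which $D$ has a non-zero coefficient. Let $\OO_F$ be the discrete valuation ring obtained by localizing $L[D]$ at $(F)$. Comparing coefficients of $D$, we see that $E_T\equiv E_S\bmod F$ if and only if $E_T-E_S=tF$ with $t\in\R$. We call $F$ \emph{safe} if no state $T\neq S_0$ of momentum $\kappa_0$ has $E_T\equiv E_{S_0}\bmod F$.

\begin{lem}\label{lem:pole}
Let $C$ and $v$ be as in Lemma \ref{lem:second}, and suppose that $C$ occurs in the factor $Q$. Then there is a state $S\in C$ with the following property. Whenever $F$ is safe and $E_v''(S)\notin\OO_F$, some class $C'\neq C$ with $E_{C'}\equiv E_C\bmod F$ also occurs in $Q$.
\end{lem}

\begin{pf}
By Hensel's lemma, evaluation at $H_0+gv$ extends uniquely to a homomorphism $R_0\to L(D)[[g]]$ with $\alpha\mapsto E_{S_0}+O(g)$. The image of $Q$ has a monic divisor $Q_C\equiv(\lambda-E_C)^a\bmod g$, where $a\geq1$ is the exponent of $C$, and $Q_C$ divides $f_C$. As $L(D)[[g]]$ is integrally closed, Lemma \ref{lem:second} gives
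\begin{equation}\label{eq:QC}
Q_C(E_C+gE'+g^2x)=g^{2a}\Big(\prod_{S\in C_1}(x-E_v''(S))+O(g)\Big)
\end{equation}
for some subset $C_1\subset C$ of size $a$. Choose $S\in C_1$.\par
Let $F$ be safe. Then $E_{S_0}$ is still a simple root modulo $F$, so $R_0$ is mapped into $\OO_F[[g]]$. Suppose that there is no class $C'$ as stated. Then, modulo $g$, the polynomial $(\lambda-E_C)^a$ is comaximal in $\OO_F[\lambda]$ with its cofactor in $Q$. By Hensel's lemma $Q_C$ has coefficients in $\OO_F[[g]]$. Since $E_C,E'\in\OO_F$, the product in \eqref{eq:QC} lies in $\OO_F[x]$. It is monic, so $E_v''(S)\in\OO_F$.
\end{pf}

\section{States with at most two singles}\label{sec:few}

In this section we use the perturbation $X$, which couples states of different types.

\begin{lem}\label{lem:link}
Let $S,S'$ be isolated states as in Lemma \ref{lem:wX}, with the same momentum and with $A(S)\neq A(S')$. Put $F=E_{S'}-E_S$.
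\begin{enumerate}
\item If $F$ is safe, then $S$ and $S'$ occur in the same irreducible factor.
\item If $F$ is not safe, then there are $t=\pm1$ and an antiperiodic state $T$ of momentum $\kappa_0$ with
$E_T-E_{S_0}=tF$, $\nu(S_0)=t\nu(S)$ and $\nu(T)=t\nu(S')$.
\end{enumerate}
\end{lem}

\begin{pf}
Both patterns are non-zero. For $S'$ this holds because $\pi$ is antiperiodic if $N$ is odd, and there are at least five antiperiodic pairs if $N$ is even. Now let $E_T-E_S=tF$, with $T$ of the momentum of $S$. If $T$ is periodic, the antiperiodic coefficients give $t=0$, so $T=S$. Otherwise the periodic coefficients give $t=1$, so $T=S'$. By Lemma \ref{lem:wX} it follows that $E_X''(S)$ has a pole at $F$. Applying Lemma \ref{lem:pole} to the irreducible factor in which $S$ occurs, we get 1.\par
For 2., let $E_T-E_{S_0}=tF$ with $T\neq S_0$ of momentum $\kappa_0$. Then $t\neq0$, so $T$ is antiperiodic. Comparing coefficients gives the two equations for the patterns, and the entry $\nu_0$ gives $t=\pm1$.
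\end{pf}

We say that $S,S'$ are \emph{linked} if 1. applies to them. By 2., $F$ is safe whenever $\nu(S)\neq\pm\nu(S_0)$.

\begin{prop}\label{prop:few}
Suppose that $\kappa\neq0$, or that $\kappa=\kappa_0=0$. Then the states $S\neq S_0$ of momentum $\kappa$ with at most two singles all occur in one irreducible factor of $f_\kappa$.
\end{prop}

\begin{pf}
All these states are isolated. First let $\kappa\neq0$. An antiperiodic one has a core $\{k_1,k_2\}$ with $k_1+k_2=\kappa$. By \eqref{eq:sin} with $p_3=0$, its value of $A$ differs from $\sin\kappa$. Choose a periodic state with core $\{\kappa\}$ that has both an empty and a full pair. Its pattern is not $\pm\nu(S_0)$, so it is linked to all these antiperiodic states.\par
It remains to link each periodic $S\neq S_0$ with at most two singles to one of them. There are at least three sets $\{k_1,k_2\}$ of two antiperiodic modes, different from $\pi$, with sum $\kappa$. They give different values of $\sin k_1+\sin k_2=2\sin\frac\kappa2\cos(k_1-\frac\kappa2)$. So we can choose $S'=\{k_1,k_2\}$ with $A(S')\notin\{0,A(S)\}$. Suppose that $E_{S'}-E_S$ is not safe, and let $t,T$ be as in Lemma \ref{lem:link}.\par
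If $t=1$, put $S_1=S$ and $S_1'=S'$. If $t=-1$, let $S_1,S_1'$ be the complements of $S,S'$ among the modes of their types. Taking complements negates $\nu$ and $A$. So in the second case $S_1$ has the pattern of $S_0$, which forces $N$ to be even. The momenta of $S_1,S_1'$ are then $\pi-\kappa$ and $-\kappa$. In both cases $S_1=\{\kappa_0\}$ or $S_1=\{-\kappa_0\}$, and $T$ arises from $S_1'$ by reversing a subset $I$ of its two singles. Furthermore
$$2\sum_{k\in I}\sin k=A(S_1)-A(S_0),\qquad A(S_1')\notin\{0,A(S_1)\}.$$
If $S_1=S_0$, this forces $I=\emptyset$. Then $S_1$ and $S_1'$ have the same momentum, so $t=1$ and $S=S_0$, which was excluded. If $S_1\neq S_0$, then $\sum_I\sin k=A(S_1)=-\sin\kappa_0\neq0$. Hence $I=\{k\}$, with $k=-\kappa_0$ or $k=\pi+\kappa_0$. As $k$ is antiperiodic, $k=\pi+\kappa_0$ and $N$ is odd. So $t=1$, and $T$ has momentum $-\kappa_0-2k=-3\kappa_0$. Thus $4\kappa_0=0$, whence $\kappa_0=0$. This contradicts $S_1\neq S_0$.\par
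Now let $\kappa=\kappa_0=0$. The only state of momentum $0$ with pattern $\pm\nu(S_0)$ is $S_0$, so safety is automatic. Consider the states
$$S_2=\tfrac\pi N\{2,4,-6\},\qquad S_2'=\pm\tfrac\pi N\{1,7,-3,-5\}.$$
They are isolated by Lemma \ref{lem:dist}, and $A(S_2),A(S_2')\neq0$ by \eqref{eq:sin}. Choose the sign so that $A(S_2)\neq A(S_2')$; then they are linked. An antiperiodic state of momentum $0$ with at most two singles has an empty core, so it is linked to $S_2$. A periodic state $S\neq S_0$ with at most two singles is linked to $S_2'$ if $A(S)=0$, and to the empty state otherwise.
\end{pf}

\section{Removing singles}\label{sec:many}

We now use the perturbation $U$ to lower the number of singles. A \emph{square} is a set of four different angles of the form $\{p,\,p+\pi,\,\frac\pi2-p,\,\frac{3\pi}2-p\}$. Squares are orbits of a group of order four, so different squares are disjoint. Every square $Z$ satisfies $Z\pm\frac\pi2=-Z$.

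\begin{lem}\label{lem:triple}
Let $B$ be a finite set of at least three angles with $B\cap(-B)=\emptyset$. If $B$ is not a square, then it has a subset of size three whose sum is not in $B$, and which lies in no square contained in $B$.
\end{lem}

\begin{pf}
Assume the contrary. First suppose that $B$ contains no square, so that every sum of three different elements lies in $B$. For different $a,b\in B$, translation by $a+b$ maps $B\setminus\{a,b\}$ into itself, and hence permutes it. Choose different $a,b,c\in B$ with $2a\neq2b$. Then $y=a-b-c$ and $z=b-a-c$ are different elements of $B\setminus\{c\}$. So $-c=y+z+c\in B$, which is impossible.\par
Next suppose that $B$ contains a square $Z$, and put $B'=B\setminus Z\neq\emptyset$. Every triple that meets both $Z$ and $B'$ has its sum in $B$. Two elements of $Z$ add up to $\frac\pi2$, so $B'+\frac\pi2\subset B$. As $Z-\frac\pi2=-Z$, we even have $B'+\frac\pi2\subset B'$. Thus $B'$ is a union of cosets of the group $\langle\frac\pi2\rangle$. Let $p\in Z$ and $r,r'\in B'$. Each element of $r+r'+\langle\frac\pi2\rangle$ is a sum of two different elements of $B'$. Hence the coset $p+r+r'+\langle\frac\pi2\rangle$ lies in $B$. It cannot meet $Z$, since it would then meet $-Z$. So $p+r+r'\in B'$, and the finite set $p+B'$ is closed under addition. It therefore contains $0$, which gives $-p\in B$.
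\end{pf}

The set of pairs that contain a single depends only on the class. We give a class with $u$ singles the \emph{rank} $u$, except that the rank is $4+\frac12$ if $u=4$ and this set of pairs is invariant under $k\mapsto k+\pi$.

\begin{lem}\label{lem:reduce}
Let $S$ be a state with at least three singles. Then there is a safe $F$ such that $E_U''(S)\notin\OO_F$, and such that every other class with the momentum of $S$ and eigenvalue congruent to $E_S$ modulo $F$ has smaller rank.
\end{lem}

\begin{pf}
Let $B$ be the set of negatives of the singles of $S$. We choose four moves with transfers $p_1,\ldots,p_4$ adding up to zero. If $B$ is not a square, let $\{p_1,p_2,p_3\}$ be the triple of Lemma \ref{lem:triple}. Then $p_4$ is not a single of $S$. There are three cases.
\begin{enumerate}
\item[(a)] $B$ is not a square and $p_4\notin\{p_1,p_2,p_3\}$. Then the four sets $\{\pm p_i\}$ are different. Among the first three moves, we give opposite signs to two whose pairs differ from $\{\pm\kappa_0\}$.
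\item[(b)] $B$ is not a square and, after renumbering, $p_4=p_1$. The first and fourth moves reverse the single $-p_1$. We give the other two opposite signs.
\item[(c)] $B$ is a square. Then $4$ divides $N$, so $N\geq12$. The set $B$ splits into two subsets with sum $\frac\pi2$. Let $\{p_1,p_2\}$ be one that avoids $\pm\kappa_0$, and give these moves opposite signs. Choose a mode $p_3\notin B\cup(-B)$ of the type of $S$ with $2p_3\neq-\frac\pi2$; at most ten modes are excluded. Then $p_4=-\frac\pi2-p_3$ also lies outside $B\cup(-B)$. The four sets $\{\pm p_i\}$ are different, and at least three are pairs.
\end{enumerate}
Let $T_1$ be the resulting state and $F=E_{T_1}-E_S$. No two of $p_1,p_2,p_3$ are opposite, so by \eqref{eq:sin} the coefficient $s=\sum_i\sin p_i$ of $D$ in $F$ is non-zero. By Lemma \ref{lem:wU} we have $w_U(S,T_1)\neq0$.\par
\emph{The rank.} Let $T$ be a state with $E_T-E_S=tF$ and $t\neq0$. The coefficient of $\omega_{p_2}$ shows that $T$ has the type of $S$ and that $t=\pm1$. So the singles of $T$ lie in the same pairs as those of $T_1$. In cases (a) and (b) there are at least two fewer than for $S$. In case (c) there are at most four, and their pairs include that of $p_1+\pi$ but not that of $p_1$. In all cases the rank is smaller.\par
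\emph{The pole.} Suppose in addition that $w_U(S,T)\neq0$. Then $T$ arises from $S$ by at most four moves, with total transfer zero. We claim that $t=1$.\par
In case (a) the pattern changes in four places, so there is one move in each. The first three transfers must be $p_1,p_2,p_3$, hence the fourth is $p_4$. The coefficient of $D$ now gives $t=1$. In case (c) the entry $\nu_{p_3}(S)$ is extreme and can change in only one direction, so again $t=1$.\par
In case (b) there is one move with transfer $p_2$ and one with transfer $p_3$. As $p_2+p_3\neq0$ there are two more. They leave the pattern unchanged, so they reverse a single $-p$, where $p\in B$ and $2p=2p_1$. If $p=p_1$, then $t=1$. If $p=p_1+\pi$ and $t=-1$, then the coefficient of $D$ gives $\sin p_2+\sin p_3=0$. So $p_3=p_2+\pi$ and $p_1+p_2=\pm\frac\pi2$. But then $\{p_1,p,p_2,p_3\}$ is a square in $B$, contrary to the choice of the triple. This proves the claim.\par
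Consequently the terms of $E_U''(S)$ with a pole at $F$ add up to $-F^{-1}\sum_Tw_U(S,T)$, where $T=T_1$ is among the summands. They are all non-negative at real points, so the sum is not zero.\par
\emph{Safety.} Suppose that $E_T-E_{S_0}=tF$ for a state $T\neq S_0$ of momentum $\kappa_0$, so that $t\neq0$. The non-zero coefficients of the $\omega_k$ in $F$ are all $\pm1$, whereas $\nu(S_0)$ has entries of absolute values $\frac12$ and $1$. Hence $T$ is periodic, and then so is $S$. At every pair other than $\{\pm\kappa_0\}$ we have $\nu_k(T)-\nu_k(S_0)\geq0$. This contradicts our choice of opposite signs, except in case (b) when, say, $p_2=\pm\kappa_0$. In that case $t=\pm1$, and the core of $T$ is $\{p_3\}$ or $\{-p_3\}$. So the momentum of $T$ is $\pm p_3\neq\kappa_0$, again a contradiction.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $\kappa\neq0$ or $\kappa=\kappa_0=0$. Put $f=f_\kappa$ if $\kappa\neq\kappa_0$, and $f=f_\kappa/(\lambda-\alpha)$ if $\kappa=\kappa_0$. Write $f=Q_1Q$, where $Q_1$ is the irreducible factor of Proposition \ref{prop:few}. No state with at most two singles occurs in $Q$. If $Q\neq1$, take a class of least rank occurring in $Q$, and let $S$ be the state in it given by Lemma \ref{lem:pole} for $v=U$. Lemmas \ref{lem:pole} and \ref{lem:reduce} then yield a class of smaller rank that occurs in $Q$. Hence $Q=1$, and $f$ is irreducible over $K(\alpha)$.\par
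Taking $\kappa=\kappa_0$, we see that $f_{\kappa_0}$ is square free and that the stabilizer of $\alpha$ is transitive on its other roots. Moreover $\alpha\notin K$. Otherwise $\alpha$ would lie in $R$, and $E_{S_0}$ would be a polynomial in $\mu,J,\gamma,D$, which it is not. So $G$ is $2$-transitive on $\Omega_{\kappa_0}$, and this holds for every $\kappa_0$.\par
Finally, two different momenta can be named $\kappa_0,\kappa$ in such a way that $\kappa\neq0$. Then $f_\kappa$ is irreducible over $K(\alpha)$, of degree greater than one. So it differs from $f_{\kappa_0}$, and $G$ is transitive on $\Omega_{\kappa_0}\times\Omega_\kappa$.
\hbox{}\hfill $\Box$

\section{Examples}\label{sec:exa}

\begin{exa}\label{exa:nn}
Let $\HH$ consist of all $H=\sum_j\tau^jh\tau^{-j}$, where $h$ is a Hermitian operator on the sites $1,2$. Let $P$ be the swap of these two sites. The permutation $\tau^m$ has $c=\gcd(m,N)$ cycles, and the sites $1,2$ lie on the same cycle only if $c=1$. So the trace of $\tau^mh$ on $V$ is $2^{c-2}\Tr h$ if $c>1$, and $\Tr(Ph)$ if $c=1$, where the last two traces are taken on $\C^2\otimes\C^2$. Summing against $e^{-i\kappa m}$ gives
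$$t_\kappa=\tfrac14Nd_\kappa\Tr h+\rho_\kappa\big(\Tr(Ph)-\tfrac12\Tr h\big),\qquad \rho_\kappa=\sum_{\gcd(m,N)=1}e^{i\kappa m}.$$
Hence $\Lambda$ consists of the vectors that are constant on each $\Omega_\kappa$ and satisfy
$$\sum_\kappa e_\kappa d_\kappa=\sum_\kappa e_\kappa\rho_\kappa=0.$$
These two equations have integer coefficients. They are independent, because the $d_\kappa$ are positive while the $\rho_\kappa$ add up to zero and are not all zero. So for almost every $H$ the eigenvalues span a space of dimension $2^N-N+2$ over $\Q$. By Kronecker's theorem this is also the dimension of the closure of $\{e^{itH}\mid t\in\R\}$.\par
The sectors $\kappa=\pm2\pi/N$ have the same dimension $m_N$ and the same trace. Thus every $H$ in this family has a resonance of order $m_N$, and the bound in Corollary \ref{cor:res} is sharp. For $N=9$, for instance, the first resonance of almost every chain has order $56$.
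\end{exa}

\begin{exa}
Expand the operator $h$ of Example \ref{exa:nn} in the sixteen products of Pauli matrices. In these coordinates the polynomials in the proof of Corollary \ref{cor:res} have algebraic coefficients. So its conclusion holds whenever the coordinates are algebraically independent. By the Lindemann--Weierstrass theorem we may take the numbers $e^{\sqrt p}$, where $p$ runs over the first sixteen primes. This one interaction has no resonances of order less than $m_N$, for all $N\geq9$ simultaneously.
\end{exa}

\begin{exa}
Corollary \ref{cor:res} applies to translation invariant interactions of any longer range. It also applies to the six parameter family spanned by $H_0$, $U$ and $X$. Finally, a periodic lattice in any dimension whose side lengths are pairwise coprime is a cyclic group, generated by $(1,\ldots,1)$. If it has at least nine sites, then the corollary applies to every linear family of translation invariant qubit Hamiltonians on it that includes all translation invariant couplings of $x$ with $x+(1,\ldots,1)$.
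\end{exa}

\begin{rem}
The argument does not cover $N\leq8$, local dimension greater than two, or lattices with a non-cyclic translation group. It also gives no quantitative separation between different gaps.
\end{rem}

\end{document}
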